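# Identifying Causal Effects with Hidden Confounding from Interventions of Unknown Target and Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Causal Dantzig (CD) and its extensions estimate causal effects under hidden confounding from few environments, but only when interventions are additive. We determine how many environments are needed when both the targets and the form of the interventions are unknown. The model is a linear system on $d$ variables with feedback and unrestricted confounding. Under an explicit condition on the targets, we show that for almost all interventions the true system is the unique explanation of the covariance matrices with the fewest changed equations. No exclusion restriction is required. If each environment spares $k=o(d/\log d)$ random equations, there is a sharp threshold at $2d(d-1)/(k(k+1))$ environments. Above it every coefficient is identified. Below it none is, even if the targets are revealed. If a fixed fraction of the equations is spared, order $\log d$ environments are necessary and sufficient. We also construct a closed form estimator, the Projected Causal Dantzig, which remains valid under randomized do operators and for which eight interventions can suffice in any dimension.

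## 1 Introduction

Hidden confounders and feedback both break the link between regression coefficients and causal effects. Instrumental variables (IV) restore it, at the price of one instrument per exposure. Data from several environments can do much better when something is known about how the environments arose. With additive interventions, the Causal Dantzig (CD) [13] can identify the effects of $p$ exposures from two environments, and backShift [14] can identify a whole network from three. With randomized do operators on known targets, the network is identified under a combinatorial *pair condition* [5].

Long, Zhu, Do and Ha [9] derived the CD as a generalized method of moments (GMM) estimator and combined it with IV into a Hybrid estimator. They point out that do operators make both estimators inconsistent. This matters for applications like theirs, with ten exposures and four reagents. A reagent may have unknown targets, and it may change how a protein responds to its observed and hidden causes.

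One can avoid assumptions on the interventions by using only the invariance of the response residual [12, 15]. For centered Gaussian data this gives one equation per environment, so about $p$ environments are needed again. It is therefore natural to ask whether few environments can suffice when the targets and form of the interventions are unknown.

We show that they can. The extra information comes from the other equations which an environment leaves intact, although these equations are unknown and vary between environments. There are three main results.

1. Counting changed equations recovers the true network under arbitrary confounding (Theorem 5.1). If each environment changes at most a third of the equations, it is enough to run a design with the pair condition twice.
2. For random targets we find the order of the required number of environments for every number $k$ of spared equations, and the sharp constant when $k=o(d/\log d)$ (Theorem 5.2).
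3. A projection of the CD moments is valid for interventions of any form which inject noise of generic scale (Theorem 5.4).

Section 2 gives the model. Section 3 defines two estimators and relates them to earlier work. Section 4 derives their asymptotics under identification conditions, and Section 5 establishes those conditions. Section 6 discusses limitations. Proofs are in Section 7.

## 2 Environments and the Causal Dantzig

### 2.1 Model

Let $Z=(X^T,Y)^T\in\mathbb R^d$, $d=p+1$, collect the exposures and the response. We observe $Z^0$ in a control environment and $Z^e$ in environments $e=1,\dots,m$, with covariance matrices $\Sigma^e$. Write $[d]=\{1,\dots,d\}$, and let $\mathbb R^J$ denote the vectors supported on $J\subseteq[d]$.

Call a matrix $A$ *admissible* if it is invertible, has unit diagonal, and satisfies $|A_{i_1i_2}A_{i_2i_3}\cdots A_{i_\ell i_1}|<1$ for all distinct $i_1,\dots,i_\ell$ with $\ell\ge2$. This convention from [14] holds for every acyclic system. Its only role is to attach equations to variables.

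**Assumptions 1.**

(a) $AZ^0=\eta$, where $A=\mathrm{Id}-B$ is admissible and $\Omega=\mathrm{Cov}(\eta)$ is positive definite.

(b) Environment $e$ has an unknown target set $I_e\subseteq[d]$, with complement $J_e$, such that $(AZ^e)_{J_e}$ has the same covariance matrix as $\eta_{J_e}$.

(c) No $I_e$ meets a known set $P$. Either $P=\{d\}$, which is the exclusion restriction, or $P=\emptyset$.

Since $\Omega$ is unrestricted, every pair of variables may be confounded. Part (b) holds whenever the untargeted equations and their errors are left alone. The targeted equations may be replaced by anything, including nonlinear equations.

The effect of $X$ on $Y$ is $\beta_0=(B_{d1},\dots,B_{dp})^T$. Let $a_i^T$ be the rows of $A$, let $t_j$ be the columns of $A^{-1}$, and put $v(\beta)=(-\beta^T,1)^T$, so that $a_d=v(\beta_0)$. With $\Delta_e=\Sigma^e-\Sigma^0$ and $D_e=A\Delta_eA^T$, part (b) reads

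$$(D_e)_{J_eJ_e}=0. \tag{2.1}$$

### 2.2 Interventions

For centered data the CD sets the first $p$ coordinates of $\Delta_ev(\beta)$ to zero. This is valid for additive interventions on $X$ because they also satisfy $(D_e)_{I_eJ_e}=0$. Other interventions generally make this block nonzero.

**Definition 1.** Fix $A$, $\Omega$ and the targets. We consider three kinds of families of interventions.

- *General:* every entry of the symmetric matrix $D_e$ outside $J_e\times J_e$ is a parameter.
- *$h$-rich:* $(D_e)_{I_eI_e}$ varies freely, and each row of $(D_e)_{I_eJ_e}$ varies over a fixed translate of a subspace $\mathcal H_e\subseteq\mathbb R^{J_e}$ of dimension at least $h\geq1$.
- *Noisy:* $D_e=\bar D_e+\tau_eN_e$, and only $\tau_e>0$ varies. Here $\bar D_e$ is any fixed symmetric matrix satisfying (2.1), and $N_e$ is positive definite on $I_e\times I_e$ and zero elsewhere.

"Almost all" refers to Lebesgue measure on the parameters of the family.

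A general family is obtained by fixing any new coefficients for the targets and leaving their new error variances and covariances unrestricted. An $h$-rich family is obtained if the targets change their loadings on $h$ hidden variables, whose loadings on $J_e$ have rank $h$, and receive noise with unrestricted covariance. A noisy family is obtained from any fixed linear change together with independent noise of scale $\tau_e$.

An example of a noisy family is the *randomized do operator*. It sets $Z^e_{I_e}$ to a vector independent of $\eta$ with covariance $\tau_e\Gamma_e$, where $\Gamma_e\succ0$. It is defined whenever $A_{J_eJ_e}$ is invertible.

## 3 New Estimators

Let $\widehat\Sigma^e$ be the sample covariance of $n$ independent observations from environment $e$, and let $\widehat\Delta_e=\widehat\Sigma^e-\widehat\Sigma^0$.

### 3.1 Minimum Shift Estimator

**Definition 2.** An *explanation* consists of an admissible $A'$ and sets $I'_e$ disjoint from $P$, with complements $J'_e$, such that $(A'\Delta_eA'^T)_{J'_eJ'_e}=0$ for all $e$. Its *size* is $\sum_e|I'_e|$. A parameter is *identified* if it takes its true value in every explanation whose size is at most the true size.

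Explanations are exactly the ways in which the data can satisfy Assumptions 1. For centered Gaussian data no further information is available. Some preference for small size is unavoidable, since for $P=\emptyset$ any $A'$ fits if every equation is declared changed. Our notion implies ordinary identifiability when the targets, or just their total number, are known.

Let $\mathcal A$ be a compact set of admissible matrices containing $A$ in its relative interior. The *Minimum Shift* (MS) estimator minimizes

$$\sum_{e=1}^m\big\|(A'\widehat\Delta_eA'^T)_{J'_eJ'_e}\big\|_F^2+\lambda_n\sum_{e=1}^m|I'_e| \tag{3.1}$$

over $A'\in\mathcal A$ and sets $I'_e$ disjoint from $P$. This is GMM with moment selection in the sense of [1].

### 3.2 Projected Causal Dantzig

The MS estimator needs a combinatorial search. Our second estimator, intended for $P=\{d\}$, does not. Let $\Pi_{ef}$ be the orthogonal projection onto $\ker(\Sigma^e-\Sigma^f)$. The *Projected Causal Dantzig* (PCD) uses the moment conditions

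$$\Pi_{ef}\,\Delta_e\,v(\beta)=0,\qquad 1\le e<f\le m. \tag{3.2}$$

The CD interacts the environment with every exposure. The PCD interacts it only with linear combinations of $Z$ whose covariances with $Z$ agree in two interventional environments.

Let $G$ join the columns of all the matrices $\Delta_e\Pi_{ef}$. Write $G_X$ for its first $p$ rows and $G_Y$ for its last row. Estimate $\Pi_{ef}$ by projecting onto the eigenvectors of $\widehat\Sigma^e-\widehat\Sigma^f$ with eigenvalues in $[-\mu_n,\mu_n]$. Least squares in the sample version of (3.2) gives

$$\widehat\beta_{PCD}=(\widehat G_X\widehat G_X^T)^{-1}\widehat G_X\widehat G_Y^T .$$

Given the sample covariances, this costs $O(m^2d^3)$ operations.

### 3.3 Relation to Earlier Work

The principle of minimizing the number of changes is due to Ghassami et al. [3] and Perry, von Kügelgen and Schölkopf [11]. Their results concern acyclic graphs without hidden confounding within an environment. Jaber et al. [6] allow confounding and unknown soft interventions, and characterize an equivalence class of graphs.

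The closest results which identify coefficients under confounding restrict the interventions. They are additive in [9, 13, 14], and the do operators in [4, 5] have known targets. Xu, Hyvärinen and Magliacane [18] treat acyclic systems whose errors change in specified ways, such as rescaling or masking. Schur et al. [16] exploit changes in the confounding of the response, under a positivity condition which fails when the confounding term is linear in $X$.

Two techniques below have precedents. Király and Larsen [7] use dimension counting to identify a single subspace on which all environments agree. Here each environment has its own subspace, and these are linked only by an unknown common basis. Low rank structure in second moments is used to recover latent variables from interventions in [8, 17]. To our knowledge, the thresholds of Section 5 and the moments (3.2) are new.

## 4 Asymptotic Properties of Estimators

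In the limit statements $d$ and $m$ are fixed, and the samples are independent with finite fourth moments. Define a linear map on $d\times d$ matrices by

$$\mathcal J(\Theta)=\big((\Theta D_e+D_e\Theta^T)_{J_eJ_e}\big)_{e=1}^m .$$

Its kernel contains the diagonal matrices. The *rank condition* is that it contains nothing else.

**Theorem 4.1.** *Let $\lambda_n\to0$ and $n\lambda_n\to\infty$. The MS estimator is consistent for every identified entry of $B$. Suppose also that $B$ and the targets are identified and the rank condition holds. Then the targets are recovered with probability tending to one, and $\sqrt n(\widehat A-A)$ is asymptotically normal.*

See Section 7.1 for a proof.

For the PCD, let $\sigma$ be the $p$th singular value of $G_X$. Let $\kappa$ be the smallest nonzero singular value among the matrices $\Sigma^e-\Sigma^f$. Using operator norms, set

$$\delta=\max_e\|\widehat\Sigma^e-\Sigma^e\|,\qquad \rho=m\delta\big(2+3\max_e\|\Delta_e\|/\kappa\big).$$

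**Theorem 4.2.** *Suppose (3.2) holds at $\beta_0$ and $\sigma>0$.*

1. *If $2\delta\le\mu_n\le\kappa/3$ and $\rho\le\sigma/2$, then $\|\widehat\beta_{PCD}-\beta_0\|\le2\rho\|v(\beta_0)\|/\sigma$.*
2. *If $\mu_n\to0$ and $\sqrt n\mu_n\to\infty$, then $\sqrt n(\widehat\beta_{PCD}-\beta_0)$ is asymptotically normal, with linear expansion (7.1).*

See Section 7.2 for a proof.

## 5 Causal Models and Identification

We now determine when the conditions of Section 4 hold. Assumptions 1 are in force throughout. Unless stated otherwise, the results hold for every $A$ and every $\Omega$.

### 5.1 Uniqueness of the Smallest Explanation

**Definition 3.** A group $F$ of environments is *$L$-separating*, $L\ge1$, if for every $j\notin P$ and every $i\ne j$, at least $L$ environments in $F$ target $j$ and spare $i$.

For $L=1$ and $P=\emptyset$ this is the pair condition of [5]. Let $U_e$ be the span of the rows of $A$ indexed by $J_e$, and define $U'_e$ in the same way for an explanation.

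**Theorem 5.1.** *Suppose $|I_e|\le r<d$ for all $e$, and there are $b$ disjoint $L$-separating groups with*

$$(b-1)L>\frac{2r}{d-r+1}. \tag{5.1}$$

*Then for almost all general interventions, every explanation satisfies*

$$\sum_e|I'_e|-\sum_e|I_e|\ \ge\ \Big(\frac12-\frac{r}{(b-1)L(d-r+1)}\Big)\sum_e\big(\dim U_e-\dim(U_e\cap U'_e)\big). \tag{5.2}$$

*In particular $\beta_0$ is identified. If $P=\emptyset$, then $B$ and all target sets are identified and the rank condition holds.*

See Sections 7.3 and 7.4 for a proof. The explanations in (5.2) need not satisfy any separation condition or any bound on individual target sets.

Two runs of a design with the pair condition suffice when $r\le d/3$, and three suffice when $r\le d/2$. The runs repeat the targets but use different interventions. The theorem also covers environments which change nearly every equation, including that of $Y$.

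### 5.2 The Number of Environments

Let $J_1,\dots,J_m$ be independent and uniform among the $k$-element sets containing $P$, where $1\le k\le d-1$. Put

$$m_*=\frac{2d(d-1)}{k(k+1)},\qquad \pi=\frac{k(d-k)}{d(d-1)} .$$

**Theorem 5.2.** *Fix $\epsilon\in(0,1)$ and let $d\to\infty$. With probability tending to one, the targets are such that the following hold for almost all general interventions.*

1. *Let $P=\emptyset$. Then $B$ is identified if $m\ge\max\{(1+\epsilon)m_*,\,C_\epsilon\pi^{-1}\log d\}$, where $C_\epsilon$ depends only on $\epsilon$. It is not identified if $m<\max\{m_*,\,\tfrac18\pi^{-1}\log d\}$.*
2. *Let $P=\emptyset$ and $k=o(d/\log d)$. If $m\ge(1+\epsilon)m_*$, then $B$ is identified. If $m\le(1-\epsilon)m_*$, no off-diagonal entry of $B$ is identified.*
3. *Let $P=\{d\}$ and $k=o(d/\log d)$. If $m\ge(1+\epsilon)\min\{p,m_*\}$, then $\beta_0$ is identified. If $m\le(1-\epsilon)\min\{p,m_*\}$, no entry of $\beta_0$ is identified.*

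*All the negative statements remain true if the targets are known.*

See Section 7.5 for a proof. Thus in parts 2 and 3, ignorance of the targets costs nothing to first order. Part 3 also shows when the other equations begin to help. The usual requirement of $p$ environments is beaten once $k$ exceeds about $\sqrt{2p}$.

### 5.3 Restricted Interventions

Interventions with special structure can lie in the null set excluded by Theorem 5.1. The next result handles them, at the cost of more environments.

**Theorem 5.3.** *The effect $\beta_0$ is identified, and for $P=\emptyset$ so are $B$ and the targets,*

1. *for almost all interventions in any $h$-rich family, if there are at least $8d/h$ disjoint $1$-separating groups;*
2. *for almost all interventions in any noisy family, if the set of all environments is $d$-separating. For $P=\{d\}$ it suffices that every exposure is targeted at least $d$ times.*

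See Section 7.6 for a proof.

Order $d$ environments can be necessary for noisy and $1$-rich families. Let $P=\{d\}$ and suppose the columns of $D_e$ indexed by $J_e\setminus\{d\}$ vanish. Write $z_e$ for the last column of $D_e$. For small $x\in\mathbb R^{[p]}$, replace $a_d$ by $a_d+A^Tx$ and rescale. This gives an explanation with the true targets whenever

$$2x^Tz_e+x^TD_ex=0,\qquad e=1,\dots,m.$$

If $m<p$ and the $z_e$ are linearly independent, the solutions near zero form a manifold of dimension $p-m$. So changes in the confounding, which bias the CD, are also what make few environments sufficient in Theorem 5.1.

### 5.4 Do Operators and the Projected Causal Dantzig

**Theorem 5.4.** *Let $e\ne f$ be interventional environments.*

1. *For almost all interventions in any noisy family,*
$$\mathrm{col}(\Delta_e\Pi_{ef})\subseteq\mathrm{span}\{t_j:j\in I_e\cap I_f\}. \tag{5.3}$$
*Hence (3.2) holds at $\beta_0$ when $P=\{d\}$.*
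2. *Suppose each environment is a randomized do operator or a general intervention. If $|I_e|+|I_f|+|I_e\cup I_f|\le d$, then equality holds in (5.3) for almost all $\Omega$ and almost all interventions.*
3. *For the interventions of part 2, suppose $P=\{d\}$ and all $|I_e|\le d/4$. If every exposure is targeted at least twice, then $G_X$ has rank $p$ for almost all $\Omega$ and almost all interventions. If some exposure is targeted at most once, then $\beta_0$ is unidentified on a nonempty open set of general interventions.*

See Section 7.7 for a proof. As with IV, validity and relevance are separate matters. Validity needs only one generic number per environment, and relevance is a rank condition on observable matrices. Part 3 shows that the design requirement of the PCD is the weakest possible in this range.

For example, for any $p\ge2$ the exposures can be split into at most four sets of size at most $d/3$. If each set is targeted twice, part 2 shows that the PCD recovers $\beta_0$ from at most eight interventions. It does not need to be told their targets or which of them are do operators.

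## 6 Discussion

We have shown that additivity is not needed to estimate confounded effects from few environments. For general interventions it is enough that the environments spare sufficiently many equations, and Theorem 5.2 quantifies the tradeoff.

The results have limits. All control equations are linear, whereas [9] allows nonlinear equations for the exposures. An equation whose error variance changes counts as targeted. The positive results exclude null sets, and estimation may be unstable near them. We have not studied numerical performance. Finally, we do not know whether the threshold $m_*$ can be attained in polynomial time when most equations change.

## 7 Supplementary Material

### 7.1 Proof of Theorem 4.1

Let $N$ be the true size. At the truth, (3.1) equals $\lambda_nN+O_P(1/n)$. So with probability tending to one the minimizer has size at most $N$, and its first term is $o_P(1)$. There are finitely many choices of targets. For each choice, the first term converges uniformly on $\mathcal A$ to a continuous function which vanishes only at explanations. By compactness, the distance from the minimizer to the set of explanations of size at most $N$ tends to zero in probability. This proves consistency and recovery of the targets.

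The estimator therefore agrees, with probability tending to one, with GMM based on the true targets. Its moments are polynomial in $A'$ and satisfy a central limit theorem at $A$. Their derivative in a direction $\Theta A$ with zero diagonal is $\mathcal J(\Theta)$. If this vanishes, then $\Theta$ is diagonal and $\Theta_{ii}=(\Theta A)_{ii}=0$. A consistent GMM estimator of an interior parameter, with such moments and an injective derivative, is asymptotically normal [10, Theorem 3.2]. ∎

### 7.2 Proof of Theorem 4.2

Fix a pair and write $K=\Sigma^e-\Sigma^f$, $\Pi=\Pi_{ef}$ and $v=v(\beta_0)$. We have $\|\widehat K-K\|\le2\delta$. By Weyl's inequality, $\widehat\Pi$ and $\Pi$ have equal rank, and the remaining eigenvalues of $\widehat K$ have modulus at least $2\kappa/3$. Since $K\Pi=0$,

$$\|\widehat\Pi-\Pi\|=\|(\mathrm{Id}-\widehat\Pi)\Pi\|\le\frac{3\|\widehat K\Pi\|}{2\kappa}\le\frac{3\delta}{\kappa}.$$

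There are fewer than $m^2$ pairs, so $\|\widehat G-G\|\le\rho$. Because $G^Tv=0$,

$$\widehat\beta_{PCD}-\beta_0=(\widehat G_X\widehat G_X^T)^{-1}\widehat G_X(\widehat G-G)^Tv .$$

The $p$th singular value of $\widehat G_X$ is at least $\sigma/2$, which proves part 1.

For part 2, $\delta=O_P(n^{-1/2})$. The first order expansion of a spectral projection is

$$\widehat\Pi-\Pi=-K^+(\widehat K-K)\Pi-\Pi(\widehat K-K)K^++O(\delta^2),$$

where $K^+$ is the pseudoinverse. Put $E_e=\sqrt n(\widehat\Sigma^e-\Sigma^e)$. Using $\Pi\Delta_ev=0$, we find that $\sqrt n(\widehat\beta_{PCD}-\beta_0)$ equals

$$(G_XG_X^T)^{-1}\sum_{e<f}(\Delta_e\Pi_{ef})_X\Big[E_e-E_0-(E_e-E_f)(\Sigma^e-\Sigma^f)^+\Delta_e\Big]v+o_P(1). \tag{7.1}$$

The central limit theorem for the $E_e$ completes the proof. ∎

### 7.3 Two Lemmas

We use two facts about semialgebraic sets [2, Chapter 4]. First, if every nonempty fiber of a semialgebraic map $\phi$ on $S$ has dimension between $\alpha$ and $\alpha'$, then

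$$\dim\phi(S)+\alpha\le\dim S\le\dim\phi(S)+\alpha'.$$

Second, a semialgebraic subset of $\mathbb R^N$ of dimension less than $N$ is null. We regard subspaces as projection matrices, so that Grassmannians are semialgebraic.

Represent the vector $A^Tx$ by $x$ and put $M=A'A^{-1}$. In these coordinates $U_e=\mathbb R^{J_e}$ and $U'_e=M^T\mathbb R^{J'_e}$. An explanation requires the bilinear form $D_e$ to vanish on $U'_e$. Define

$$W_e=U_e\cap U'_e,\qquad w_e=\dim W_e,\qquad s_e=|J'_e|-w_e,\qquad u_e=|J_e|-w_e .$$

The size of the explanation exceeds the true size by $\sum_e(u_e-s_e)$.

View vectors of $\mathcal H_e$ as linear functionals, and let $g_e$ be the dimension of the space of their restrictions to $W_e$. For general interventions take $\mathcal H_e=\mathbb R^{J_e}$, so that $g_e=w_e$. For $h$-rich interventions $g_e\ge h-u_e$, since $W_e$ has codimension $u_e$ in $U_e$. Set

$$c_e=\binom{s_e+1}{2}+s_eg_e .$$

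**Lemma 7.1.** *For almost all interventions in a general or $h$-rich family, every explanation and every $L$-separating group $F$ satisfy*

$$\sum_{e=1}^mc_e\ \le\ \sum_{e\in F}\Big(s_ew_e+\frac{|I_e|\,u_e}{L}\Big). \tag{7.2}$$

The left side counts the constraints which an explanation imposes on the data. The right side bounds the number of parameters available to meet them, and it involves only one group.

*Proof.* Fix the sets $J'_e$ and the integers $w_e,g_e$. There are finitely many choices. Let $\mathcal M$ be the semialgebraic set of invertible $M$ with these values, and assume it is nonempty. Let $\mathcal L$ be the affine space of tuples $(D_e)$ in the family. Put $\nu=d$ if $P=\emptyset$, and $\nu=2d-1$ if $P=\{d\}$.

*Step 1: constraints.* The directions in which $D_e$ varies are spanned by the matrices $xy^T+yx^T$ with $x\in\mathbb R^{I_e}$ and $y\in\mathbb R^{I_e}\oplus\mathcal H_e$. As functionals on $U'_e$, the vectors $x$ give the $s_e$-dimensional annihilator of $W_e$. The vectors $y$ give a space of dimension $s_e+g_e$ which contains it. Their symmetric products therefore span a space of dimension $c_e$.

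Hence, for fixed $M\in\mathcal M$, the tuples in which each $D_e$ vanishes on $U'_e$ form either the empty set or an affine subspace of $\mathcal L$ of codimension $\sum_ec_e$. The set $\mathcal X$ of all such pairs $(M,(D_e))$ satisfies

$$\dim\mathcal X\le\dim\mathcal M+\dim\mathcal L-\sum_ec_e .$$

Rescaling the rows of $M$ changes no $U'_e$. When $P=\{d\}$, neither does adding multiples of row $d$ to the other rows. So every nonempty fiber of the projection $\mathcal X\to\mathcal L$ has dimension at least $\nu$. The image of this projection is therefore null unless

$$\sum_ec_e\le\dim\mathcal M-\nu. \tag{7.3}$$

*Step 2: parameters.* Map $M\in\mathcal M$ to the subspaces $V_e=M^{-T}W_e\subseteq\mathbb R^{J'_e}$ for $e\in F$. The image lies in a product of Grassmannians of total dimension $\sum_{e\in F}s_ew_e$.

Fix a nonempty fiber of this map. Every $M$ in it satisfies $M^TV_e\subseteq\mathbb R^{J_e}$. So column $j$ of $M$ is orthogonal to the fixed space

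$$V^{(j)}=\sum_{e\in F:\ j\in I_e}V_e .$$

We bound the codimension of $V^{(j)}$ for $j\notin P$. Pick any $M$ in the fiber. The space $W^{(j)}=M^TV^{(j)}$ has the same dimension as $V^{(j)}$ and lies in $\mathbb R^{[d]\setminus\{j\}}$. Choose a set of coordinates $K_j$ with

$$W^{(j)}\oplus\mathbb R^{K_j}=\mathbb R^{[d]\setminus\{j\}} .$$

Then $V^{(j)}$ has codimension $1+|K_j|$ in $\mathbb R^d$.

If $e\in F$ targets $j$, then $W_e\subseteq W^{(j)}$. Thus $W_e$ and $\mathbb R^{K_j\cap J_e}$ are subspaces of $U_e$ with trivial intersection, and $|K_j\cap J_e|\le u_e$. Each $i\in K_j$ belongs to $J_e$ for at least $L$ such environments. Therefore

$$L|K_j|\le\sum_{e\in F:\ j\in I_e}u_e .$$

Column $j$ has at most $1+|K_j|$ free parameters if $j\notin P$, and at most $d$ if $j\in P$. Summing over columns, the fiber has dimension at most $\nu+L^{-1}\sum_{e\in F}|I_e|u_e$. Hence $\dim\mathcal M-\nu$ is at most the right side of (7.2). Together with (7.3), this proves the lemma. ∎

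**Lemma 7.2.** *For almost all general interventions, the matrices $M$ near $\mathrm{Id}$ with $(MD_eM^T)_{J_eJ_e}=0$ for all $e$ form a manifold of dimension $\dim\ker\mathcal J$.*

*Proof.* Consider $\Psi(M,D')=(M^{-1}D'_eM^{-T})_e$ on $GL_d\times\mathcal L$. Its derivative in the direction $(\Theta M,\dot D)$ vanishes exactly when $\dot D_e=\Theta D'_e+D'_e\Theta^T$ for all $e$. So its kernel is isomorphic to the kernel of $\mathcal J$ formed from $D'$. Outside a proper algebraic subset of $\mathcal L$, the rank of $\mathcal J$ is maximal and hence locally constant. Apply the constant rank theorem to the fiber of $\Psi$ through $(\mathrm{Id},D)$. ∎

Each such $M$ gives an explanation with the true targets, after the rows of $MA$ are rescaled to unit diagonal. This explanation differs from the truth unless $M$ is diagonal.

### 7.4 Proof of Theorem 5.1

Put $k=d-r$. For general interventions $s_ew_e\le c_e$. Summing (7.2) over the $b$ disjoint groups gives

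$$(b-1)\sum_ec_e\le\frac rL\sum_eu_e . \tag{7.4}$$

We claim that

$$c_e\ge\frac{k+1}{2}\,u_e+(k+1)(s_e-u_e). \tag{7.5}$$

Drop the subscripts, and note that $c=\binom{w+s+1}{2}-\binom{w+1}{2}$. The right side of (7.5) decreases in $u$, and $u\ge\max\{0,k-w\}$. If $w\ge k$, it suffices to take $u=0$, and indeed $c\ge s(w+1)\ge s(k+1)$. If $w<k$, it suffices to take $u=k-w$. By convexity of $t\mapsto\binom{t+1}{2}$ on the integers,

$$c\ge\binom{k+1}{2}+(k+1)(s-u)-\binom{w+1}{2}=\frac{u(k+w+1)}{2}+(k+1)(s-u).$$

This proves (7.5). Substituting it in (7.4) and dividing by $(b-1)(k+1)$ gives (5.2).

Now consider an explanation of at most the true size. The constant in (5.2) is positive by (5.1), so all $u_e$ vanish. Then all $s_e$ vanish too, and $U'_e=U_e$ for every $e$.

If $P=\{d\}$, every exposure is targeted, so $a'_d\in\bigcap_eU_e=\mathrm{span}(a_d)$. Both vectors have last entry one, so $\beta_0$ is identified.

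If $P=\emptyset$, separation gives $\mathrm{span}(a_j)=\bigcap_{e:\,j\in J_e}U_e$. Any intersection of the $U'_e$ is spanned by rows of $A'$. Hence $a'_i=a_{\varphi(i)}/A_{\varphi(i)i}$ for some permutation $\varphi$, and $A'_{i\varphi(i)}=1/A_{\varphi(i)i}$. A nontrivial cycle of $\varphi$ would give cycle products of $A$ and $A'$ which are reciprocal, contradicting admissibility. So $A'=A$, and then $J'_e=J_e$. Finally, the manifold in Lemma 7.2 consists of diagonal matrices. Thus $\dim\ker\mathcal J=d$, which is the rank condition. ∎

### 7.5 Proof of Theorem 5.2

*Sufficiency for $P=\emptyset$.* Choose $b$ and $\zeta\in(0,1)$, depending only on $\epsilon$, with $(1-1/b)(1-\zeta)^2(1+\epsilon)>1$. Form $b$ disjoint groups of $\lfloor m/b\rfloor$ environments. For large $d$ this number is at least $(1-\zeta)m/b$.

An environment separates a given ordered pair with probability $\pi$. By the Chernoff bound, a group separates the pair fewer than $(1-\zeta)^2m\pi/b$ times with probability at most $\exp\{-\zeta^2(1-\zeta)m\pi/(2b)\}$. This is at most $d^{-3}$ if $C_\epsilon$ is large. By a union bound, with probability tending to one all groups are $L$-separating with

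$$(b-1)L>m_*\pi=\frac{2(d-k)}{k+1}.$$

This is (5.1). If $k=o(d/\log d)$, then $m_*\pi/\log d\to\infty$, which gives sufficiency in part 2.

*Sufficiency for $P=\{d\}$.* Suppose first that $m\ge(1+\epsilon)p$. An environment targets a given exposure with probability $1-o(1)$. By Hoeffding's inequality, all exposures are targeted at least $d$ times with probability tending to one. Theorem 5.3(2) then applies, and it extends to general interventions by Fubini's theorem.

In the remaining case $m_*<p$ and $m\ge(1+\epsilon)m_*$. Then $k(k+1)>2d$, so $k\to\infty$ and every required pair is separated with probability at least $(1-o(1))\pi$. The argument for $P=\emptyset$ applies.

*Necessity in part 1.* If $m<m_*$, then $\dim\ker\mathcal J\ge d^2-m\binom{k+1}{2}>d$, and Lemma 7.2 supplies other explanations.

Next suppose $m<\frac18\pi^{-1}\log d$, and put $q=\min\{k,d-k\}/d$. Then $q\le2\pi$. Count the variables which are never spared if $k\le d/2$, and those which are never targeted otherwise. The mean of this count is $d(1-q)^m\ge de^{-2qm}\ge\sqrt d$. The indicators are negatively correlated, so by Chebyshev's inequality the count is positive with probability tending to one. Then some pair $i\ne j$ has $j\in J_e$ whenever $i\in J_e$. Adding a small multiple of $a_j$ to $a_i$ and rescaling gives another explanation.

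*Necessity in parts 2 and 3.* Order each $J_e$ independently at random, placing $d$ first if $P=\{d\}$. Let $o_e(i)\in[k]$ be the position of $i$, and put $\ell_i=\sum_{e:\,i\in J_e}o_e(i)$.

For $i\notin P$, $\ell_i$ is a sum of independent variables in $[0,k]$, with mean at most $m\binom{k+1}{2}/p\le(1-\epsilon)d$. By the Chernoff bound, it exceeds $(1-\epsilon/2)d$ with probability at most $\exp\{-\epsilon^2(1-\epsilon)d/(12k)\}=o(1/d)$. For $i\in P$ we have $\ell_i=m\le(1-\epsilon)p$. So with probability tending to one there are orderings with

$$\ell_i+2\le d-k\qquad\text{for all } i. \tag{7.6}$$

Fix $i_0\ne j_0$. We show that for almost all interventions the linear map

$$\Theta\mapsto\big(\mathcal J(\Theta),\ \mathrm{diag}(\Theta A),\ (\Theta A)_{i_0j_0}\big) \tag{7.7}$$

is surjective, where the blocks of $\mathcal J$ range over symmetric matrices. Since minors are polynomials, it suffices to find one tuple $(D_e)\in\mathcal L$ for which this holds.

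Let $\theta_i^T$ be the rows of $\Theta$. For $j\in J_e$, let $z_{ej}$ be column $j$ of $D_e$. These are freely varying vectors in $\mathbb R^{I_e}$. The distinct coordinates of $\mathcal J(\Theta)$ are

$$\theta_i^Tz_{ej}+\theta_j^Tz_{ei},\qquad i,j\in J_e,\quad o_e(j)\le o_e(i).$$

Replace each $z_{ej}$ by $t^{o_e(j)}z_{ej}$, divide the displayed coordinate by $t^{o_e(j)}$, and let $t\to0$. The limit is $\theta_i^Tz_{ej}$, or twice this if $i=j$.

In the limit, (7.7) splits into one block for each $\theta_i$. Block $i$ consists of inner products with at most two distinct columns of $A$ and with $\ell_i$ distinct vectors $z_{ej}$. Each $z_{ej}$ ranges over a space of dimension $d-k$. By (7.6), these vectors can be chosen one at a time to make the block surjective. So each block is surjective for almost all choices, and hence all blocks are surjective simultaneously for some choice. Surjectivity persists for small $t\ne0$, which gives the required tuple.

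The map (7.7) is the derivative at $\mathrm{Id}$ of

$$M\mapsto\big(((MD_eM^T)_{J_eJ_e})_e,\ \mathrm{diag}(MA),\ (MA)_{i_0j_0}\big).$$

By the implicit function theorem, we can vary the last coordinate while holding the others fixed. The resulting matrices $MA$ are explanations with the true targets and different values of $B_{i_0j_0}$. ∎

### 7.6 Proof of Theorem 5.3

1. We first show that $c_e\ge h(2s_e-u_e)/4$. If $u_e\le h/2$, then $g_e\ge h/2$, so $c_e\ge hs_e/2$. Otherwise
$$c_e\ge s_e^2/2\ge hs_e/2-h^2/8\ge hs_e/2-hu_e/4 .$$
Take an explanation of at most the true size and put $S=\sum_es_e$, so that $\sum_eu_e\le S$. Suppose $S>0$. Sum (7.2) over $b\ge8d/h$ groups, using $w_e<d$ whenever $s_e>0$. This gives
$$2dS\le bhS/4\le b\sum_ec_e<2dS,$$
a contradiction. So $U'_e=U_e$ for all $e$, and we conclude as in Section 7.4.

2. We claim that for almost all $(\tau_e)$, each $x\ne0$ satisfies both $x\notin\mathbb R^{J_e}$ and $x^TD_ex=0$ for at most $d-1$ environments. Indeed, these two conditions force $\tau_e=-x^T\bar D_ex/x^TN_ex$. For any $d$ environments, this confines their scales to a smooth image of an open subset of the unit sphere. Such an image is null in $\mathbb R^d$. We may also assume that $(D_e)_{jj}\ne0$ for all $j\in I_e$.

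   Let $P=\{d\}$. The last row $x^T$ of $M$ satisfies $x^TD_ex=0$ for all $e$. If $x_j\ne0$ for an exposure $j$, then $x\notin\mathbb R^{J_e}$ in at least $d$ environments, contradicting the claim. So $a'_d=a_d$.

   Let $P=\emptyset$. Let $n_j$ and $n'_j$ count the environments which spare $j$ in the truth and in the explanation. Since $\det M\ne0$, there is a permutation $\varphi$ with all $M_{i\varphi(i)}\ne0$. If row $i$ has no other nonzero entry, then $n'_i\le n_{\varphi(i)}$. If it has another, then by separation it lies in at most $n_{\varphi(i)}-d$ of the spaces $\mathbb R^{J_e}$. The claim then gives $n'_i\le n_{\varphi(i)}-1$. So an explanation of at most the true size has one nonzero entry in each row of $M$. Admissibility gives $A'=A$ as in Section 7.4. Then $J'_e\subseteq J_e$, and the size forces equality. ∎

### 7.7 Proof of Theorem 5.4

Put $I=I_e\cup I_f$ and $J=J_e\cap J_f$. In this proof $U_e=A^T\mathbb R^{J_e}$ is taken in the original coordinates.

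1. In the blocks $(I,J)$ we have
$$D_e-D_f=\begin{pmatrix}Q&C\\C^T&0\end{pmatrix},$$
where $C$ does not depend on $(\tau_e,\tau_f)$. Let the columns of $R$ be a basis of $\ker C^T$. Then $\det(R^TQR)$ is a polynomial in $(\tau_e,\tau_f)$. It is nonzero at $(\tau,-\tau)$ for large $\tau$, because $N_e+N_f$ is positive definite on $\mathbb R^I$. So it is nonzero almost everywhere.

   Let $x\in\ker(D_e-D_f)$. Then $C^Tx_I=0$, so $x_I=Ry$ for some $y$, and $R^TQRy=-R^TCx_J=0$. Hence $x_I=0$. By (2.1), $D_ex=D_fx$ lies in $\mathbb R^{I_e}\cap\mathbb R^{I_f}$. Now $\ker(\Sigma^e-\Sigma^f)=A^T\ker(D_e-D_f)$ and $\Delta_eA^Tx=A^{-1}D_ex$. This proves (5.3). Equation (3.2) follows because $a_d^Tt_j=0$ for $j\ne d$.

2. By Fubini's theorem, (5.3) also holds when one or both interventions are general. Let $U=A^T\mathbb R^J$ and $T_e=\mathrm{span}\{t_j:j\in I_e\}$. For each $j\in I_e\cap I_f$ we need $u\in U$ with $\Delta_eu=\Delta_fu=t_j$. By hypothesis, $\dim U\ge|I_e|+|I_f|\ge|I|$.

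   We first show that for almost all $\Sigma^0$, equivalently almost all $\Omega$, the map $u\mapsto(\Sigma^0u)_I$ takes $U$ onto $\mathbb R^I$. It suffices to exhibit one symmetric form with this property. Take a subspace $\widetilde U\subseteq U$ of dimension $|I|$. Extend a basis of $\widetilde U\cap\mathbb R^I$ to bases of $\widetilde U$ and of $\mathbb R^I$. Pair each common basis vector with itself, match the remaining vectors across the two spaces, and set all other pairings to zero. Any symmetric extension of this form works.

   Suppose $e$ is a do operator which assigns the vector $S$. Write $T=A^{-1}$. The block $T_{I_eI_e}$ is invertible because $A_{J_eJ_e}$ is. The intervened equations have the solution
$$Z^e=Z^0+T_{\cdot I_e}(T_{I_eI_e})^{-1}(S-Z^0_{I_e}).$$
For $u\in U$ we have $u^TZ^e=u^TZ^0$, which is independent of $S$. Therefore
$$\Delta_eu=-T_{\cdot I_e}(T_{I_eI_e})^{-1}(\Sigma^0u)_{I_e}. \tag{7.8}$$
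If $e$ and $f$ are both do operators, choose $u$ with $(\Sigma^0u)_I=-(t_j)_I$. Then (7.8) gives $\Delta_eu=\Delta_fu=t_j$.

   Otherwise we may assume that $f$ is general. The map $\Delta_e:U\to T_e$ is almost always onto. This follows from (7.8) if $e$ is a do operator, and from the freedom of $(D_e)_{I_eJ}$ if $e$ is general. Its kernel has dimension at least $|I_f|$. Since $(D_f)_{I_fJ}$ is free, $\Delta_f$ almost always maps this kernel onto $T_f$. So $u\mapsto(\Delta_eu,\Delta_fu)$ takes $U$ onto $T_e\times T_f$, and it attains $(t_j,t_j)$.

3. If all $|I_e|\le d/4$, part 2 applies to every pair. If every exposure is targeted twice, then $\mathrm{col}(G)=\mathrm{span}\{t_1,\dots,t_p\}=v(\beta_0)^\perp$. Deleting the last coordinate is injective on this space, so $G_X$ has rank $p$.

   If exposure $j$ is never targeted, we may add a small multiple of $a_j$ to $a_d$ and rescale. Suppose it is targeted only in environment $e$. For $i\in J_e$ put
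$$a'_i=a_i+\gamma_ia_j,\qquad \gamma_i=-2(D_e)_{ij}/(D_e)_{jj},$$
and keep the other rows. For $i,l\in J_e$,
$$a_i'^T\Delta_ea'_l=\gamma_i(D_e)_{jl}+\gamma_l(D_e)_{ij}+\gamma_i\gamma_l(D_e)_{jj}=0 .$$
For $f\ne e$ we have $a_j\in U_f$, so the constraints of environment $f$ also hold. Consider the open set of interventions where all $\gamma_i$ are small and $\gamma_d\ne0$. There, rescaling the rows gives an explanation with the true targets and a different $\beta_0$. ∎
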